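# The minimum spectral radius of graphs with given order and diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dam and Kooij asked which connected graph of order $n$ and diameter $D$ has the least spectral radius. We find all minimizers for $D>2(n-1)/3$ and $n\ge13$, which completes the solution for $D\ge\lfloor n/2\rfloor$. For $D\ge 7n/8$, and for $n$ even with $7n/16+1/2\le D<n/2$, they are given by rounding formulas. We also describe the asymptotics of the minimum in every range of $D$.

## 1. Introduction

Let $\rho(G)$ be the adjacency spectral radius of $G$. Let $\rho(n,D)$ be its minimum over connected graphs of order $n$ and diameter $D$, and call a graph attaining it a *minimizer*. Put $\lambda_1=\sqrt{2+\sqrt5}$ and $\lambda_*=3/\sqrt2$.

### Previous results

Van Dam and Kooij [1] posed the problem and solved it for $D\in\{1,2,\lfloor n/2\rfloor,n-3,n-2,n-1\}$. The following is also known.

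- For $D=n-e$ and large $n$, the minimizers are known for $e=4$ [2], $e=5$ [3] and $e=6,7,8$ [5].
- For fixed larger $e$, the minimum tends to $\lambda_1$ [3]. For large $n$, Lan, Lu and Shi [5] reduced the problem to boundedly many candidates, and solved it when $e-4$ divides $n-6$.
- Lan and Lu [6] solved the range $n/2\le D\le(2n-3)/3$, and Lan and Shi [7] solved $D=2(n-1)/3$.
- Cioabă, van Dam, Koolen and Lee [4] proved $\rho(n,D)\ge(n-1)^{1/D}$ and related fixed $D$ to the degree–diameter problem. Cames van Batenburg and Korsky [12] recently solved that problem asymptotically for fixed diameter.

### Exact results

**Theorem 1.**

(a) Let $(7n-26)/8\le D\le n-5$ and $N=n-D-4$. The minimizers are exactly the following trees. Take the path $0,1,\dots,D$ and attach paths of length 2 at $2$ and $D-2$. For each $1\le i<N$, attach a pendant edge at an integer nearest to $1+i(D-2)/N$. Ties may be broken independently.

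(b) Let $n$ be even and $(7n+8)/16\le D<n/2$. Put $g=2D-1$ and $s=n-g$. The unique minimizer is the cycle on $\mathbb Z_g$ with pendant edges at $\lfloor ig/s\rfloor$, $0\le i<s$.

The general solution is a one-dimensional recursion. For $2<\lambda\le\lambda_*$, write $\lambda=q^{1/2}+q^{-1/2}$ with $1<q\le2$, and set
$$f(u)=\frac1{1+q^u},\qquad \gamma_m=1-\frac1{q-1}+\frac1{q^{m+1}-1}\quad(m\ge0).$$
Define $V_m(u)$ and $r_m$ by $f(u)+f(V_m(u))=\gamma_m$ and $2f(r_m)=\gamma_m$, with value $\infty$ if there is no solution. For $m\ge1$ put
$$b_m=m-1+r_{m-1},\qquad F_m(c)=\min_{p\in\mathbb Z}\bigl(p+V_m(p-c)\bigr).$$
In particular $b_1=0$.

A *schedule of weight $E$* is a sequence $(m_0,\dots,m_{s+1})$ of positive integers with sum $E$, where $s\ge0$. Put $c_0=b_{m_0}$ and $c_i=F_{m_i}(c_{i-1})$ for $1\le i\le s$. The *length* of the schedule is $c_s+b_{m_{s+1}}$. Let $L_E(\lambda)$ be the least length. Since the $F_m$ are increasing, it is computed in $O(E^2)$ evaluations by
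$$h_j=\min\Bigl(b_j,\ \min_{m<j}F_m(h_{j-m})\Bigr),\qquad L_E=\min_{m<E}(h_{E-m}+b_m).$$

**Theorem 2.** Let $n\ge13$, $2(n-1)/3<D\le n-4$ and $E=n-D-1$. Then $\rho(n,D)$ is the least $\lambda$ with $L_E(\lambda)\le D$. The minimizers are exactly the trees obtained as follows from a shortest schedule at this $\lambda$. Take the path $0,\dots,D$ and attach a path of length $m_i$ at $p_i$ for each $i$. Here $p_0=m_0$, $p_{s+1}=D-m_{s+1}$, and every other $p_i$ attains the minimum defining $F_{m_i}(c_{i-1})$.

### Asymptotics

We show that $\beta(\lambda)=\lim_{E\to\infty}L_E/(L_E+E)$ exists for $\lambda_1<\lambda<\lambda_*$. Define
$$R(\alpha)=\inf\{\lambda\in(\lambda_1,\lambda_*):\beta(\lambda)\le\alpha\}\qquad(2/3<\alpha<1).$$

Let $\mathcal H$ be the class of connected graphs of minimum degree at least 2, other than cycles. The non-backtracking matrix $B$ of $H\in\mathcal H$ is indexed by arcs, and has entry 1 at $((u,v),(v,w))$ when $w\ne u$. It is irreducible, and its spectral radius $\mu(H)$ exceeds 1 (see [14]). Define
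$$\Phi(\mu)=\inf\{\rho(H):H\in\mathcal H,\ \mu(H)\ge\mu\}\qquad(\mu>1).$$

Both $R$ and $\Phi$ are monotone. For a monotone function $\Psi$, write $\rho\leadsto\Psi(z)$ if all limit points of $\rho$ lie between $\Psi(z-)$ and $\Psi(z+)$. This means convergence to $\Psi(z)$ for all but countably many $z$.

**Theorem 3.** As $n\to\infty$, the following hold.

| | Range of $D$ | $\rho(n,D)$ |
|---|---|---|
| 1 | $D=o(\log n)$ | $\sim n^{1/D}$ |
| 2 | $n^{1/D}\to\mu\in(1,\infty)$ | $\leadsto\Phi(\mu)$ |
| 3 | $D/\log n\to\infty$, $\limsup D/n\le1/3$ | $\to\lambda_*$ |
| 4 | $D/n\to\alpha\in(1/3,1/2)$ | $\leadsto R(2\alpha)$ |
| 5 | $D/n\to1/2$, $D<\lfloor n/2\rfloor$ | $\to\lambda_1$ |
| 6 | $D-n/2\to\infty$, $\limsup D/n\le2/3$ | $\to\lambda_*$ |
| 7 | $D/n\to\alpha\in(2/3,1)$ | $\leadsto R(\alpha)$ |
| 8 | $D/n\to1$, $D\le n-4$ | $\to\lambda_1$ |

Every sequence of pairs $(n,D)$ with $n\to\infty$ has a subsequence in one of these rows or in a range solved exactly in [1, 6]. Row 6 is essentially contained in [6]. Row 1 uses [12], of which it is an easy consequence when $D$ is fixed.

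For real $\ell\ge1$, put $\Lambda(\ell)=2\cosh\eta$, where $3\tanh\eta\,\tanh(\ell\eta/2)=1$. This function decreases from 3 to $\lambda_*$.

**Theorem 4.**

(a) $\mu+1\le\Phi(\mu)\le\lceil\mu\rceil+1$.

(b) $\Lambda(\ell)\le\Phi(2^{1/\ell})\le\Lambda(\lfloor\ell\rfloor)$ for real $\ell\ge2$.

(c) $R$ has a jump at every rational point of $[7/8,1)$.

(d) The least diameter of a connected $n$-vertex graph with $\rho<\lambda_*$ is $n/3+\frac23\sqrt{2n}+O(1)$.

By (c), the symbol $\leadsto$ cannot in general be replaced by a limit. Part (d) sharpens the bound $D>n/3$ of [6].

Two things remain open. For $3\le D<\lfloor n/2\rfloor$ we identify the exact minimizers only in Theorem 1(b). We evaluate $\Phi$ exactly only at the integers and at the points $2^{1/\ell}$ with $\ell$ an integer.

## 2. Quipus as interval packings

A *branch vertex* has degree at least 3. An *open quipu* is a tree of maximum degree 3 whose branch vertices lie on a path. A *closed quipu* is a unicyclic graph of maximum degree 3 whose branch vertices lie on the cycle. We call this path or cycle the *spine*, and the paths attached to it *legs*. We use three known facts about connected graphs.

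- **(F1)** [8, 9] A graph with $\rho\le2$ is a cycle or a tree with $D\ge n-3$. A graph with $2<\rho\le\lambda_*$ is a quipu or a dagger. Daggers are certain trees with $D=n-3$.
- **(F2)** [6] If $n\ge13$ and $\rho<\lambda_*$, an open quipu has $D\ge(2n-4)/3$ and a closed quipu has $D\le2(n-1)/3$.
- **(F3)** [10] In a graph other than a cycle, subdividing an edge of the 2-core decreases $\rho$.

The next lemma is a form of the labelling method of Lu and Man [11].

**Lemma 5.** Suppose the arcs of a connected graph $G$ have positive labels with $t_{vw}t_{wv}=1$, and $\sum_w t_{vw}\le\lambda$ at every vertex $v$. Then $\rho(G)\le\lambda$. If equality holds, every sum equals $\lambda$ and $t_{vw}=x_w/x_v$, where $x$ is the Perron vector.

*Proof.* With $\|x\|=1$, we have $\rho=\sum_{vw}2x_vx_w\le\sum_{vw}(t_{vw}x_v^2+t_{wv}x_w^2)\le\lambda$, where the sums are over edges. The equality conditions follow. ∎

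For $\lambda=2\cosh\eta>2$, so that $q=e^{2\eta}$, put
$$\tau(u)=\frac{\cosh\eta(u-1)}{\cosh\eta u}=\cosh\eta-\sinh\eta\tanh\eta u,\qquad a_m=\frac{\sinh m\eta}{\sinh(m+1)\eta}.$$
Then $\tau$ is a decreasing bijection $\mathbb R\to(e^{-\eta},e^\eta)$, and
$$\tau(u)+\tau(-u)=\lambda,\qquad\tau(u)\tau(1-u)=1,\qquad 1/a_m+a_{m-1}=\lambda.\tag{1}$$
Also $\tau=e^{-\eta}+2f\sinh\eta$ and $\gamma_m=1-a_m/(2\sinh\eta)$. Hence
$$\tau(u)+\tau(v)+a_m\le\lambda\iff f(u)+f(v)\le\gamma_m,\tag{2}$$
$$2a_m+\tau(v)\le\lambda\iff2\tau(1+v)+a_{m-1}\le\lambda\iff m+v\ge b_m.\tag{3}$$
In both lines, equality corresponds to equality.

Now let $t_{vw}=x_w/x_v$ be the Perron ratios of a graph with $\rho=\lambda$. For a path $uvw$ we have $t_{vw}\le\lambda-1/t_{uv}$. So the property $t<e^\eta$ propagates along non-backtracking walks. On a closed non-backtracking walk some ratio is at most 1. Using both directions gives:

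$(*)$ *All Perron ratios on a closed non-backtracking walk lie in $(e^{-\eta},e^\eta)$.*

Until the end of Section 4, assume $\lambda\le\lambda_*$. The number $\gamma_m$ decreases with $m$ and increases with $\lambda$, so $\gamma_m\le1/(2^{m+1}-1)$. Thus for $m\ge1$, the inequality $f(u)<\gamma_m$ gives $q^u>2^{m+1}-2\ge q^m$. Therefore
$$f(u)+f(v)\le\gamma_m\ \Longrightarrow\ u,v>m.\tag{4}$$

Let $m\ge1$ and $\gamma_m>0$. Since $f$ is decreasing and strictly convex on $(0,\infty)$, the function $V_m$ is a decreasing, strictly convex involution where it is finite. The sum $u+V_m(u)$ is least at $u=r_m$. Hence the minimum defining $F_m(c)$ is attained at $\lfloor c+r_m\rfloor$ or $\lceil c+r_m\rceil$. The map $F_m$ is continuous and strictly increasing, with
$$F_m(c+1)=F_m(c)+1,\qquad F_m(c)\ge c+2r_m.$$

A *layout* at $\lambda$ consists of integers $m_i\ge1$ and $p_i$ for $1\le i\le s$, and real *cuts* $c_0,\dots,c_s$, such that
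$$f(p_i-c_{i-1})+f(c_i-p_i)\le\gamma_{m_i}\qquad(1\le i\le s).\tag{5}$$
There are two kinds.

- A *closed layout of length $g\in\mathbb N$* has $s\ge1$ and $c_s=c_0+g$. Its graph is the cycle on $\mathbb Z_g$ with a leg of length $m_i$ at each $p_i$.
- An *open layout of length $D\in\mathbb N$* also has positive integers $m_0,m_{s+1}$, with sum less than $D$, such that
$$c_0\ge b_{m_0},\qquad c_s\le D-b_{m_{s+1}}.\tag{6}$$
Its graph is the path $0,\dots,D$ with a leg of length $m_i$ at each $p_i$, where $p_0=m_0$ and $p_{s+1}=D-m_{s+1}$.

The *weight* of a layout is the sum of all its $m_i$. It is *slack* if some inequality in (5) or (6) is strict.

By (4), the $p_i$ are strictly increasing. In the open case $m_i\le\min(p_i,D-p_i)$, so the graph has diameter $D$. A layout at $\lambda$ remains one when $\lambda$ increases. An open layout of weight $E$ satisfies $D\ge L_E(\lambda)$, because the $F_m$ are increasing.

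**Lemma 6.**

(a) The graph of a layout at $\lambda$ has $\rho\le\lambda$, strictly if the layout is slack.

(b) A closed quipu with $\rho=\lambda>2$ is the graph of a closed layout at $\lambda$.

(c) Let $G$ be an open quipu with at least two branch vertices, order $n$, diameter $D$ and $\rho(G)=\lambda>2$. There is an open layout at $\lambda$, of length $D$ and weight $n-D-1$, which is slack or has graph $G$.

*Proof.* (a) For adjacent spine vertices $y,y'\in[p_i,p_{i+1}]$, put
$$t_{yy'}=\frac{\cosh\eta(y'-c_i)}{\cosh\eta(y-c_i)}.$$
In the closed case we use $p_{s+1}=p_1+g$. Give label $a_j$ to an arc entering a pendant path of $j$ vertices, and $1/a_j$ to its reverse. By (1), the label sum is $\lambda$ at every non-branch vertex. At branch vertices, (2) and (3) translate (5) and (6) into the hypothesis of Lemma 5.

(b) By $(*)$, the Perron ratio from $p_i$ to $p_i+1$ equals $\tau(c_i-p_i)$ for some real $c_i$. The eigenvalue equations at non-branch vertices then force the labels in (a). Those at the branch vertices give (5).

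(c) Choose the spine to include the longer arm at each end. Let its length be $D'$ and its branch vertices $p_0<\dots<p_{s+1}$. The inward ratio at each extreme branch vertex is at most $\lambda-2a_1<e^\eta$. By propagation from both ends, all spine ratios between $p_0$ and $p_{s+1}$ lie in $(e^{-\eta},e^\eta)$. We obtain cuts satisfying (5) as in (b).

At $p_0$ we have $a_{m_0}+a_{p_0}+\tau(c_0-p_0)=\lambda$ and $p_0\ge m_0$. So (3) gives
$$c_0\ge b_{m_0}+(p_0-m_0).$$
The other end is symmetric. By (4) the spine is a longest path, so $D'=D$. If the layout is not slack, then $p_0=m_0$ and $p_{s+1}=D-m_{s+1}$, so its graph is $G$. ∎

## 3. The exact minimizers

### Proof of Theorem 2

Here $E\ge3$ and $D>2E$. A schedule of length at most $D$ gives an open layout of length $D$. So $L_E(\lambda)\le D$ implies $\rho(n,D)\le\lambda$, and $L_E(\lambda)<D$ implies $\rho(n,D)<\lambda$.

We first exclude trees with one branch vertex. Let $T_E$ consist of three arms of length $E$, and take $\lambda=\rho(T_E)>2$. Write $S_j=\sinh j\eta$ and $C_j=\cosh j\eta$. The equation $3a_E=\lambda$ says $S_{E+2}=2S_E$, that is,
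$$(2-q)q^{E+1}=2q-1.$$
Thus $\rho(T_E)<\lambda_*$, and $\rho(T_E)$ increases to $\lambda_*$ as $E\to\infty$. The identity
$$S_EC_{E+2}-2S_{E-1}C_{E+1}=C_E(S_{E+2}-2S_E)$$
gives $2a_{E-1}+\tau(E+1)=\lambda$, so $b_{E-1}=2E$ by (3). The schedule $(E-1,1)$ therefore has length $2E<D$. Hence $\rho(n,D)<\rho(T_E)$.

An open quipu of order $n$ and diameter $D$ with one branch vertex contains $T_E$, so it is not a minimizer. By (F1) and (F2), every minimizer $G$ is an open quipu with at least two branch vertices and $\rho(G)>2$.

Now put $\lambda=\rho(n,D)$. By Lemma 6(a), no open layout at $\lambda$ of length $D$ and weight $E$ is slack. By Lemma 6(c), $G$ is the graph of such a layout. If some $p_i$ did not attain the minimum in $F_{m_i}(c_{i-1})$, replacing it by one that does would create slack. So $G$ comes from a schedule of length $D$, and no schedule is shorter. Conversely, every tree in the statement is a minimizer by Lemma 6(a). ∎

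### Legs of length one

We have $\gamma_1>0$ exactly when $\lambda>\lambda_1$. Also $\gamma_2=0$ when $q^3=q^2+q+1$, that is, $q=1.8392\ldots$. At this point $2/\gamma_1-1<7.8<8.4<q^{7/2}$, so $r_1<7/2$. Fix a slightly smaller value $\lambda^\circ$ of $\lambda$ at which
$$r_1<7/2,\qquad\gamma_2<0.$$
For $\lambda\le\lambda^\circ$, a layout has $m_i=1$ for $1\le i\le s$. In the open case it also has $m_0,m_{s+1}\le2$.

For $\lambda>\lambda_1$, write $F,V,r$ for $F_1,V_1,r_1$. Let $w$ solve $V(w)=w+1$, and put $I=[w,w+1]$. Then $V(I)=I$ and $r\in I$. The strictly convex function $u+V(u)$ takes equal values at the two ends of $I$. Hence:

**(A)** *An integer $p$ attains the minimum in $F(c)$ if and only if $p-c\in I$.*

We also use a standard property of circle maps.

**(B)** *Suppose $c_{i+1}=F(c_i)$ for all $i\in\mathbb Z$, and $c_i-i\sigma$ is periodic. For all integers $i,k,z$, the numbers $c_{i+k}-c_i-z$ and $k\sigma-z$ have the same sign (positive, negative or zero).*

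Indeed, $F$ is strictly increasing and commutes with integer translations, so the first sign does not depend on $i$. Now average over a period.

### Proof of Theorem 1(a)

Put $\sigma=(D-2)/N\ge7$. Theorem 2 applies with $E=N+3$. End legs of length 2, together with $p_i=1+7i$ and $c_i=9/2+7i$, form an open layout at $\lambda^\circ$. So $\lambda=\rho(n,D)\le\lambda^\circ$. Also $\lambda>\lambda_1$, since otherwise every schedule of weight at least 3 has infinite length.

Consider the layout of a minimizer. If $m_0=1$, then $s\ge1$. Replacing the initial terms $1,1$ by $2$ would shorten the schedule, because $b_2=1+r<2r\le F(0)$. So $m_0=2$, and by symmetry $m_{s+1}=2$. Thus $s=N-1$, $c_0=1+r$ and $c_{N-1}=D-1-r$.

Put $P_0=1$, $P_N=D-1$, and $P_i=p_i$ for $0<i<N$. Add the intervals $[1-r,1+r]$ and $[D-1-r,D-1+r]$, and reflect repeatedly in $1$ and $D-1$. This tiles the line by intervals $[c_{i-1},c_i]$ with marked integers $P_i$.

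Reflection exchanges $u$ and $V(u)$, and $V(I)=I$. So (A) gives $c_i=F(c_{i-1})$ and $c_i-P_i\in I$ for all $i\in\mathbb Z$. Moreover $c_{i+2N}=c_i+2N\sigma$. Since $P_{-i}=2-P_i$, we get
$$|c_i-c_{-i}-2(P_i-1)|\le1.$$
By (B), $|2i\sigma-2(P_i-1)|\le1$. So $P_i$ is an integer nearest to $1+i\sigma$.

It remains to show that every way of breaking ties gives a minimizer. Write $\sigma=z/k$ in lowest terms, so that $k$ divides $N$. Then $P_{jk}=1+jz$, and (B) gives $c_{jk}=c_0+jz$. Hence $P_{jk}$ is the midpoint of its interval. Reflecting only the part between $P_{jk}$ and $P_{(j+1)k}$ therefore gives another layout at $\lambda$, and so another minimizer. This part contains no tie if $k$ is odd. If $k$ is even it contains exactly one, at its centre, and the reflection reverses that choice. ∎

### Proof of Theorem 1(b)

Put $\sigma=g/s\ge7$, and note that $s$ is odd. In the stated graph, any two legs are attached at distance less than $g/2-\sigma/2+1\le D-3$. So its diameter is $\lfloor g/2\rfloor+1=D$. All gaps between legs are at least 7, so cuts at their midpoints show $\rho\le\lambda^\circ$.

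By (F1), (F2) and Lemma 6(b), a minimizer is a closed quipu with legs of length 1. Its cycle has length at most $2D-1=g$. Deleting a leaf and subdividing a cycle edge decreases $\rho$. It therefore suffices to show that the stated graph uniquely minimizes $\rho$ among closed quipus with cycle length $g$ and $s$ legs of length 1, regardless of diameter.

Take a minimal such quipu and a layout for it at its spectral radius $\lambda$, extended periodically. No layout at $\lambda$ with these parameters is slack. So $c_i=F(c_{i-1})$, and both $u_i=p_i-c_{i-1}$ and $v_i=c_i-p_i$ lie in $I$. By the equality case of Lemma 5, the labels multiply to 1 around the cycle:
$$\prod_{i=1}^s\frac{\cosh\eta u_i}{\cosh\eta v_i}=1.$$
If some $v_i$ were an endpoint of $I$, moving $p_i$ by one would exchange $u_i$ and $v_i$. This would give a layout of a minimal quipu violating the product identity. Hence every $v_i$ is interior to $I$.

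Consequently $|(c_j-c_i)-(p_j-p_i)|<1$, and (B) gives $|(j-i)\sigma-(p_j-p_i)|<1$. Reindex and translate so that $p_i-i\sigma$ has its maximum at $i=0$, with $p_0=0$. Then $-1<p_i-i\sigma\le0$, so $p_i=\lfloor i\sigma\rfloor$. ∎

## 4. Superlogarithmic diameter

Fix $\lambda\in(\lambda_1,\lambda_*)$. Since $q<2$, there is a largest $M\ge1$ with $\gamma_M>0$. Let $k_j$ be the least value of $F_{m_s}\circ\dots\circ F_{m_1}(0)$ with $\sum m_i=j$.

Every finite-valued composition $Q$ of these maps satisfies $|Q(c)-c-Q(0)|\le1$. So $k_{i+j}\le k_i+k_j+1$, and $\kappa=\lim k_j/j$ exists by Fekete's lemma. End terms of schedules of finite length are at most $M+1$, so $L_E/E\to\kappa$. Thus $\beta=\kappa/(\kappa+1)$ exists, and it is nonincreasing in $\lambda$.

By (4), $\kappa\ge\min_{1\le m\le M}2r_m/m>2$. At $\lambda_*$ we have $r_m=\log_2(2^{m+2}-3)<m+2$. So for fixed $m$ and $\lambda$ near $\lambda_*$, we have $F_m(0)\le2m+4$ and $\kappa\le2+4/m$. Therefore
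$$2/3<\beta(\lambda)<1,\qquad\beta(\lambda)\to2/3\ \text{ as }\lambda\uparrow\lambda_*.$$

**Lemma 7.** Fix $\lambda\in(\lambda_1,\lambda_*)$ and $\varepsilon>0$, and let $n$ be large.

(a) If $\rho(n,D)\le\lambda$, then $D\ge(\beta-\varepsilon)n$ or $(\beta/2-\varepsilon)n\le D\le n/2+2M$.

(b) If $(\beta+\varepsilon)n\le D\le n-4$ or $(\beta/2+\varepsilon)n\le D\le n/2$, then $\rho(n,D)\le\lambda$.

*Proof.* (a) Apply (F1). Cycles and trees with $D\ge n-3$ satisfy the claim. An open quipu with one branch vertex has $D=n-O(1)$, since $\rho(T_E)\to\lambda_*$. For the other open quipus, Lemma 6 gives
$$D\ge L_{n-D-1}\ge\kappa(n-D)-o(n).$$
For a closed quipu with cycle length $g$, it gives $g\ge k_{n-g}-1$. Hence $g\ge(\beta-o(1))n$, while $\lfloor g/2\rfloor\le D\le g/2+2M$.

(b) The first case follows from Theorem 2. In the second, take $g=\lceil(\beta+\varepsilon)n\rceil$. Then $g\ge k_{n-g}$, so there is a closed layout of length $g$ and weight $n-g$. Its graph has diameter at most $g/2+2M\le D$.

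Repeatedly delete a leaf and subdivide a cycle edge. Each step preserves the order, does not increase $\rho$, and increases the diameter by at most 1. The process ends at the cycle $C_n$, so it passes through diameter $D$. ∎

### Proof of Theorem 3, rows 3–8

In rows 4, 5, 7 and 8 we have $\rho(n,D)>\lambda_1$ for large $n$. This follows from (F1), (F2), Lemma 6 and Theorem 2, since the relevant layouts require $\gamma_1>0$. Rows 5 and 8 now follow from Lemma 7(b), as $\beta(\lambda)<1$ for every $\lambda\in(\lambda_1,\lambda_*)$.

For such $\lambda$, the inequality $\lambda>R(z-)$ implies $\beta(\lambda)<z$, and $\lambda<R(z+)$ implies $\beta(\lambda)>z$. Lemma 7, with $z=2\alpha$ or $z=\alpha$, gives rows 4 and 7.

The lower bounds in rows 3 and 6 follow from Lemma 7(a) and $\beta>2/3$. For the upper bounds, replace each edge of a cubic graph by a path of length $\ell$. Assign the value $\cosh\eta(i-\ell/2)$ to the $i$th vertex of each path. This is a positive eigenvector when $3\tau(\ell/2)=2\cosh\eta$, that is, with eigenvalue $\Lambda(\ell)$. By Lemma 5, finite subtrees of the subdivided infinite cubic tree have $\rho\le\Lambda(\ell)$.

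Take a path of length $D$ in this tree. The vertices within distance $D/2$ of its midpoint number at least $2^{D/(2\ell)-1}\ge n$ for large $n$. Delete leaves outside the path until $n$ vertices remain. This shows $\rho(n,D)\le\Lambda(\ell)$. Let $\ell\to\infty$. ∎

### Proof of Theorem 4(c)

On $(\lambda_1,\lambda^\circ]$, the number $\kappa$ is the rotation number of $F$, so it is continuous in $\lambda$ [15, §11.1]. It tends to infinity as $\lambda\downarrow\lambda_1$, because $\kappa\ge2r$. Near $\lambda^\circ$ it is at most 7, because $F(1/2)\le15/2$. So each rational $z/k\ge7$ equals $\kappa(\lambda)$ for some $\lambda\in(\lambda_1,\lambda^\circ)$.

Every value of $F^k$ is given by one of countably many $k$-fold compositions of maps $c\mapsto p+V(p-c)$. These compositions are strictly convex, so each agrees with $c+z$ at no more than two points. Hence $F^k(c)\ne c+z$ for some $c$.

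If $F^k(c)>c+z$, this persists when $\lambda$ increases slightly, and forces $\kappa\ge z/k$. Monotonicity then gives $\kappa=z/k$. If $F^k(c)<c+z$, decrease $\lambda$ instead. In both cases $\beta=z/(z+k)$ on a nondegenerate interval, so $R$ jumps at that value. ∎

### Proof of Theorem 4(d)

Work at $\lambda_*$. For the lower bound, by (F1) and (F2) it suffices to treat a closed quipu with cycle length $g$ and longest leg of length $m\ge1$. The sequence $r_j=\log_2(2^{j+2}-3)$ is concave with $r_0=0$. Hence
$$g\ge2\sum_i r_{m_i}\ge2(n-g)r_m/m.$$
With $\delta=r_m-m\in(1,2)$, this gives
$$D\ge\lfloor g/2\rfloor+m\ge\frac n3+\frac{\delta n}{3(3m+4)}+\frac{3m+4}3-2.$$
If $m\le n^{1/4}$, the second term is at least $n^{3/4}/21$. Otherwise $\delta=2-O(2^{-m})$, and the AM–GM inequality gives the bound.

For the upper bound, take an odd $s=\sqrt{n/2}+O(1)$. Put $E=\lfloor(n-4s)/3\rfloor$ and $m_i=\lfloor iE/s\rfloor-\lfloor(i-1)E/s\rfloor$. Place these legs on a cycle with gaps $m_i+m_{i+1}+4$, and lengthen one gap by at most 2 to get order $n$. Since $r_m<m+2$, this is the graph of a slack layout.

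The legs are within $O(1)$ of equal spacing, and $s$ is odd. So they are attached at distances at most $g/2-g/(2s)+O(1)$, where $g=n-E\ge2E$. Therefore
$$D\le\frac g2+\frac Es+O(1)=\frac n3+\frac{2s}3+\frac n{3s}+O(1)=\frac n3+\frac23\sqrt{2n}+O(1).\qquad∎$$

## 5. Logarithmic diameter

Let $\chi(H)$ be the number of edges of $H$ minus its number of vertices. For $H\in\mathcal H$ with $\mu=\mu(H)$, let $\psi>0$ be the Perron vector of $B$, so that
$$\mu\,\psi(u,v)=\sum_{w\sim v,\ w\ne u}\psi(v,w).$$
The lower bound in row 2 rests on the following Moore-type inequality.

**Lemma 8.** If $H\in\mathcal H$ has diameter at most $D$, then $\chi(H)\le(1+\mu)\sum_{k=0}^{D+1}\mu^k$.

*Proof.* At each vertex $v$, mark one edge $vw$ maximizing $\psi(v,w)$. At least $\chi(H)$ edges remain unmarked. For an unmarked edge $uv$, we have $\mu\psi(u,v)\ge\psi(v,u)$ and $\mu\psi(v,u)\ge\psi(u,v)$.

Choose an unmarked edge $e=uv$ with the least value $W$ of $\psi(u,v)+\psi(v,u)$. Both arcs of every unmarked edge then have $\psi\ge W/(1+\mu)$. Every edge is the last edge of a non-backtracking walk that starts with an arc of $e$ and has at most $D+2$ arcs. The sum of $\psi$ over the last arcs of all such walks is $W\sum_{k=0}^{D+1}\mu^k$. This sum is therefore at least $\chi(H)W/(1+\mu)$. ∎

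The next estimate is quoted in [13]. We include a proof, in the style of [16], that covers all of $\mathcal H$.

**Lemma 9.** Each $H\in\mathcal H$ has $K$-fold lifts of diameter at most $(1+o(1))\log K/\log\mu(H)$ as $K\to\infty$.

*Proof.* Replace each vertex by $K$ copies, and each edge by an independent uniformly random perfect matching. Let $\Delta$ be the maximum degree. Fix an edge $ab$ of $H$ and a number $1<\nu<\mu(H)$.

By Perron–Frobenius, we can fix $k$ so that every arc of $H$ starts at least $2\nu^k$ non-backtracking walks with $k$ arcs, and reaches every arc by a non-backtracking walk with at most $k$ arcs. Fix $0<\varepsilon<\chi(H)/|H|$ with $8\varepsilon\Delta^{2k+2}\le1$.

Let $U_i(u)$ be the ball of radius $i$ about $u$. Let $X_i(u)$ be the set of copies of $a$ at distance $i$ from $u$ whose neighbour over $b$ is outside $U_{i-1}(u)$. Define $Y_i(u)$ in the same way, with $a$ and $b$ exchanged. With probability tending to 1:

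1. Every set of $s\le K^{2/3}$ vertices spans at most $(1+\varepsilon)s$ edges.
2. Whenever $|X_i(u)|,|Y_j(v)|\ge\sqrt K\log K$, we have $\operatorname{dist}(u,v)\le i+j+1$.

For property 1, put $m=\lceil(1+\varepsilon)s\rceil$. The failure probability is at most
$$\sum_s\binom{K|H|}s\binom{s^2}m(2/K)^m\le\sum_s\bigl(C(s/K)^\varepsilon\bigr)^s=o(1).$$
For property 2, reveal the edges meeting $U_{i-1}(u)\cup U_{j-1}(v)$. This determines the two sets, and whether $\operatorname{dist}(u,v)\le i+j$. If the distance is larger, the edges over $ab$ at both sets are unrevealed. The probability that none joins the two sets is at most $e^{-\log^2K}$. Take a union bound over $u,v,i,j$.

Fix a lift with both properties. Each component covers $H$, so by property 1 it has more than $K^{2/3}$ vertices. Take a breadth-first tree rooted at $u$, and suppose $j\ge1/\varepsilon$ and $|U_j|\le K^{3/5}$. Then $U_{j+k}$ spans at most
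$$\varepsilon|U_{j+k}|+1\le2\varepsilon\Delta^{k+1}|U_j|$$
non-tree edges. So at least half of the vertices of $U_j$ are at distance more than $k$ from all these edges.

Each such vertex has a child. Every non-backtracking walk of at most $k$ arcs that starts towards that child descends the tree. Counting descendants exactly $k$ levels down gives $|U_{j+k}|\ge\nu^k|U_j|$. Also, $U_{j+k}$ contains at least $|U_j|/(2k)$ descending arcs over $(a,b)$, and likewise over $(b,a)$.

Take the first $j$ with $|U_j|\ge\sqrt K\log^3K$. Then $j\le(\frac12+o(1))\log_\nu K$. By pigeonhole, some $X_i(u)$ and some $Y_{i'}(u)$ with $i,i'<j+k$ have size at least $\sqrt K\log K$. This holds for every $u$, so property 2 bounds the diameter by $(1+o(1))\log_\nu K$. Let $\nu\uparrow\mu(H)$. ∎

### Proof of Theorem 3, row 2

*Upper bound.* Fix $H\in\mathcal H$ with $\mu(H)>\mu$. Lemma 9 gives a lift of order $n-T$, with $2D\le T<2D+|H|$, whose diameter is at most $(1-\delta)D$ for a fixed $\delta>0$. Its spectral radius is $\rho(H)$.

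Fix $k>2/\delta$. Since $T=O(\log n)$, we can choose $T$ edges at pairwise distance at least $k$. Subdivide each once. The new graph has order $n$ and diameter at most $(1+1/k)(1-\delta)D+3\le D$.

Move the subdividing vertices, one at a time, onto a single edge. Each move increases the diameter by at most 1, and the final diameter is at least $T/2\ge D$. So some intermediate graph has diameter exactly $D$. It is a subdivision of the lift, so (F3) gives $\rho(n,D)\le\rho(H)$. Hence $\limsup\rho(n,D)\le\Phi(\mu+)$.

*Lower bound.* Let $G$ be a minimizer. Its maximum degree $\Delta\le\rho(G)^2$ is bounded. Fix $r\ge1$, and obtain $G_r$ by deleting all leaves $r$ times in succession. For large $n$, it has at least $n/\Delta^{r+1}$ vertices and diameter at most $D$. In particular it is not a path or a cycle.

Every vertex of $G_r$ is joined to a nearest branch vertex by a path of length at most $D$ whose inner vertices have degree 2. So $G_r$ has at least $|G_r|/(1+\Delta D)=n^{1-o(1)}$ branch vertices.

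At each leaf of $G_r$, restore one deleted pendant path of length $r$. This gives a subgraph $G'$ of $G$ of diameter at most $D$. Pair the tips of these paths, leaving out at most one, and join each pair by an edge. Call the result $G''$.

The graph $G''$ has at most one leaf, so $\chi(G'')=\frac12\sum_v(\deg v-2)=n^{1-o(1)}$. Its 2-core $H$ lies in $\mathcal H$, has the same $\chi$, and has diameter at most $D$. Lemma 8 gives $\mu(H)\ge\mu-o(1)$.

Let $x$ be the unit Perron vector of $G''$. Each new edge $ab$ is the middle edge of a path of $2r$ vertices of degree 2, and these paths are disjoint. The vector $x$ is convex along each of them, since $\rho(G'')\ge2$. If $x_a\ge x_b$, all $r$ entries on the side of $a$ are therefore at least $x_a$. So $2x_ax_b$ is at most $2/r$ times the sum of $x^2$ over that path. It follows that
$$\rho(H)\le\rho(G'')\le\rho(G')+2/r\le\rho(G)+2/r.$$
Hence $\liminf\rho(n,D)\ge\Phi(\mu-)-2/r$. Let $r\to\infty$. ∎

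### Proof of Theorem 4(a)

The complete graph $K_{j+2}$ has $\mu=j$ and $\rho=j+1$, which gives the upper bound.

For $H\in\mathcal H$ with $\mu=\mu(H)$, put $y_v=\sum_w\psi(v,w)$, scaled so that $\|y\|=1$. For $u\sim v$ we have $y_v=\mu\psi(u,v)+\psi(v,u)$. Hence $(\mu^2-1)\psi(v,u)=\mu y_u-y_v$. Multiply by $y_v$ and sum over arcs. With $A$ the adjacency matrix,
$$\mu^2-1=\mu\,y^TAy-\sum_v\deg(v)y_v^2\le(\mu-1)\,y^TAy\le(\mu-1)\rho(H).$$
So $\rho(H)\ge\mu(H)+1$. ∎

### Proof of Theorem 4(b)

For an integer $j$, replacing the edges of $K_4$ by paths of length $j$ gives $\mu=2^{1/j}$ and $\rho=\Lambda(j)$. This proves the upper bound.

By (F1), every $H\in\mathcal H$ has $\rho(H)>\lambda_*$. Since $\Lambda$ decreases to $\lambda_*$, the lower bound follows from this claim: if $\rho(H)=\Lambda(\ell)=2\cosh\eta$ with real $\ell\ge2$, then $\mu(H)\le e^h$, where $h=(\log2)/\ell$.

By $(*)$ and irreducibility of $B$, all Perron ratios have the form $\tau(u_{vw})$, with $u_{vw}+u_{wv}=1$. Put $s_0=\tanh(\ell\eta/2)=\frac13\coth\eta$. Since $s_0\ge\tanh\eta$, we have $s_0^2\ge1/3$. Since $\tanh(\ell h/2)=1/3$, we have $h<\eta$.

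At a vertex $v$ of degree $d$, the numbers $s_w=\tanh\eta u_{vw}$ satisfy $\sum_ws_w=3(d-2)s_0$, by the eigenvalue equation. We show that
$$\sum_w\tanh hu_{vw}\ge d-2.\tag{7}$$

The function $\phi(s)=\tanh((h/\eta)\operatorname{artanh}s)$ is odd, its derivative increases with $|s|$, and $\phi(s_0)=1/3$. Oddness gives (7) for $d=2$. The derivative property gives
$$\phi(s)\ge\tfrac13+\phi'(s_0)(s-s_0)\qquad(-s_0\le s<1).$$
Taking $s=0$ shows $s_0\phi'(s_0)\ge1/3$. For $d\ge3$, each $s_w>3(d-2)s_0-(d-1)\ge-1/2>-s_0$. So
$$\sum_w\phi(s_w)\ge d/3+(2d-6)s_0\phi'(s_0)\ge d-2,$$
which proves (7).

Put $z_{vw}=e^{-hu_{vw}}$. Then (7) says $\sum_wz_{vw}^2/(1+z_{vw}^2)\le1$. By Cauchy–Schwarz, for all real $\xi_w$,
$$\Bigl(\sum_wz_{vw}\xi_w\Bigr)^2-\sum_wz_{vw}^2\xi_w^2\le\sum_w\xi_w^2.$$
Write $B=JS$, where $J$ reverses arcs and $S$ joins distinct arcs with the same tail. Let $Z=\operatorname{diag}(z_{vw})$. The last inequality shows that the nonnegative symmetric matrix $ZSZ$ has norm at most 1. Since $ZJZ=e^{-h}J$, the matrix $e^{-h}B$ is similar to $JZSZ$. Hence $\mu(H)\le e^h$. ∎

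## 6. Sublogarithmic diameter

It remains to prove row 1 of Theorem 3. Put $\mu=n^{1/D}\to\infty$. In a graph of diameter $D$, every entry of $(I+A)^D$ is at least 1. So $(1+\rho)^D\ge n$, which gives the lower bound.

For the upper bound we use [12, Theorem 1.1]: *for fixed $k$ and $d\to\infty$, there is a graph $\Gamma$ of maximum degree at most $d$, diameter at most $k$ and order $(1+o(1))d^k$.* Passing to subsequences, we may assume that $D$ is fixed or $D\to\infty$. The case $D=1$ is trivial.

**Fixed $D\ge2$.** Take $k=D$ and $d=\lfloor(n-1)^{1/D}\rfloor$. Then $n-o(n)\le|\Gamma|\le1+d^D\le n$. Duplicate a uniformly random set of $n-|\Gamma|$ vertices. By Hoeffding's inequality and a union bound, the maximum degree is at most $(1+o(1))d$ with high probability. The diameter is at most $D$, and the lower bound above shows that it cannot be smaller.

**The case $D\to\infty$.** We use a variant of the de Bruijn construction. Fix $k\ge2$, and put $d=\lceil k^{1/k}\mu\rceil$ and $b=\lfloor d/k\rfloor$.

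For $t=j(k+1)+r$ with $0\le r\le k$, define a graph $G_t$ as follows. A vertex is a pair of words: one of length $j$ over $V(\Gamma)\times[b]$, and one of length $r$ over $[b]$. Edges are given by three moves, with loops ignored:

- Move the $\Gamma$-coordinate of the first letter of the first word along an edge of $\Gamma$.
- Move that letter to the end of its word, and reset its $[b]$-coordinate arbitrarily.
- Move the first letter of the second word to the end, and reset it arbitrarily.

Then $G_t$ has maximum degree at most $d+4b$, diameter at most $t$, and order $n_t=(|\Gamma|b)^jb^r$. Moreover $n_{t+1}/n_t=O_k(b)\le b^2/2$ for large $n$.

We have $|\Gamma|b\ge(k^{1/k}-o(1))\mu^{k+1}$ and $b\ge\mu/(2k)$. Since $k^{1/k}>1$ and $D\to\infty$, it follows that $n_{D-2}b^2\ge\mu^D=n$. Take the least $t$ with $n_tb^2\ge n$. Then $1\le t\le D-2$ and $n_t<n/2$.

Attach $n-n_t$ leaves to $G_t$, at most $b^2$ at each vertex. The result has order $n$ and diameter at most $D$. Transfer these leaves, one at a time, to the end of a single growing pendant path. Each transfer increases the diameter by at most 1, and the final path has length at least $n/2\ge D$. So some intermediate graph has diameter exactly $D$.

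That graph is a union of $G_t$, disjoint stars with at most $b^2$ leaves, and a path. Therefore
$$\rho(n,D)\le(d+4b)+b+2\le(1+5/k+o(1))\,k^{1/k}\mu.$$
Letting $k\to\infty$ completes the proof of Theorem 3. ∎
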